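\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[inner=3cm,outer=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\e}{{\mathbf{\,e}}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\scrC}{{\mathscr C}}
\newcommand{\scrE}{{\mathscr E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Large Weyl sums along lines]{Large Weyl sums along almost all lines via two mean values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of a theorem of J.~Brandes and I.~E.~Shparlinski: Weyl sums of length $P$ attached to the polynomials $\varphi(X)+X$ and $\varphi(X)$ reach the size $P^{3/4-o(1)}$ on almost every line in a coordinate direction. The original proof relies on the bounds of Weil and Bombieri and on a theorem of Duffin and Schaeffer. We replace all three by Parseval's identity and the divisor bound. The argument also gives a power-saving estimate for the measure of the exceptional set at every length~$P$.
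\end{abstract}

\maketitle

\section{Introduction}

A Weyl sum of length $P$ typically has size about $P^{1/2}$, but its maximum along a typical line can be much larger. This note concerns the two-dimensional sums
\begin{equation}\label{expsum}
  f(\alpha_1,\alpha_2)=\sum_{1\le x\le P}\e\bigl(\alpha_1(\varphi(x)+x)+\alpha_2\varphi(x)\bigr),
\end{equation}
in which $\varphi\in\Z[X]$, $\e(z)=\exp(2\pi i z)$, and the coefficients range over $\T=\R/\Z$.

Upper bounds for Weyl sums which hold for almost all values of some coefficients, uniformly in the others, have been obtained by Wooley~\cite{W} and by Chen and Shparlinski~\cite{CS}; for mean values of the corresponding suprema see~\cite{BCS,CMYZ2}. In the opposite direction, Brandes, Parsell, Poulias, Shakan and Vaughan~\cite[Theorem~1.3]{BPPSV} showed that if $\varphi(X)$ is $X^2$ or $X^3$ and $\alpha_2$ is irrational, then the supremum of $|f(\alpha_1,\alpha_2)|$ over $\alpha_1$ is infinitely often as large as $P^{3/4-o(1)}$. Brandes and Shparlinski~\cite[Theorem~1]{BS} proved the same for every $\varphi$ of degree at least two and almost all~$\alpha_2$.

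The proof in~\cite{BS} locates a large value on each line. A theorem of Duffin and Schaeffer~\cite{DS} provides approximations to $\alpha_2$ with prime denominator, Bombieri's bound~\cite{Bom} for sums along a curve produces a large complete sum to that modulus, and Weil's bound controls the passage from the complete sum to~$f$. Related lower bounds have since been given by Eceizabarrena and Yu~\cite[Section~2]{EY} and by Chen, Miao, Yuan and Zhao~\cite[Section~4]{CMYZ1}, both building on work of An, Chu and Pierce~\cite{ACP}. These constructions also use prime moduli and Weil's bound. They are aimed at norms of the supremum and do not produce a set of full measure.

Our purpose is to prove the theorem of Brandes and Shparlinski without any of these tools.

\begin{theorem}\label{thm:main}
Let $f$ be given by~\eqref{expsum}, where $\varphi\in\Z[X]$ has degree $k\ge2$. Then there is a set $\scrC\subseteq\T$ of full Lebesgue measure with the following property. Whenever $\alpha_2\in\scrC$ and $\tau>0$, the inequality
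\begin{equation}\label{main-bd}
  \sup_{\alpha_1\in\T}|f(\alpha_1,\alpha_2)|>P^{3/4-\tau}
\end{equation}
holds for arbitrarily large $P$, and indeed whenever $P$ is a sufficiently large power of two.
\end{theorem}

Apart from the last clause and the explicit constant $1$, this is~\cite[Theorem~1]{BS}. We obtain it by showing that, for $0<\tau\le 1/2$ and every integer $P\ge2$, the set of $\alpha_2$ violating~\eqref{main-bd} has measure $O(P^{-\tau/2}\log P)$.

The idea is to compare two mean values in $\alpha_2$. When $\alpha_1+\alpha_2$ is held equal to a fraction $a/q$, the mean of $|f|$ is only $O(q^{1/2}\log P)$. On the other hand, the average of $|f|^2$ over the fractions with $q\le Q$ is close to $P$ for most $\alpha_2$, as soon as $Q$ is a little larger than $P^{1/2}$. The ratio of the two means is about $PQ^{-1/2}$, which accounts for the exponent $3/4$. No primes, Diophantine approximations or estimates for individual complete sums are needed. In exchange, we do not get the Diophantine description of $\scrC$ that comes with the proof in~\cite{BS}.

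The separate steps are familiar. The expansion in Lemma~\ref{L1} is the usual completion identity, which also underlies~\cite[Lemma~1]{BS} and the Talbot effect at rational times~\cite{BK}. Averaging a square over the numerator $a$ is the first step in the proof of~\cite[Lemma~2]{BS}, and comparing moments is a standard source of lower bounds, applied to Weyl sums for instance in~\cite{CKMS}. What we add is the further average over all denominators, which reduces the off-diagonal terms to a count of divisors, and its comparison with the first moment on the exceptional set.

\medskip
\textbf{Notation.} From now on $P\ge2$ is an integer. We write $\lambda$ for the Lebesgue measure on $\T$, so that $\lambda(\T)=1$, and put $\|\beta\|=\min_{n\in\Z}|\beta-n|$. Constants implied by the symbols $\ll$ and $O$ depend at most on $\varphi$ and on the positive parameters $\tau$ and~$\eps$.

\section{Preparing the two mean values}

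\subsection{The first moment at a fraction}

Put $\psi(X)=\varphi(X)+X$, which again has integer coefficients and degree $k$, and let
$$
  g(\alpha,\gamma)=\sum_{x=1}^P\e(\gamma\psi(x)-\alpha x).
$$
Then
\begin{equation}\label{f=g}
  g(\alpha,\gamma)=f(\gamma-\alpha,\alpha).
\end{equation}
For rational $\gamma$ with a small denominator, this sum is small on average over $\alpha$.

\begin{lemma}\label{L1}
For all $a\in\Z$ and $q\in\N$ we have
$$
  \int_\T|g(\alpha,a/q)|\dd\alpha\ll q^{1/2}\log P.
$$
\end{lemma}

\begin{proof}
The function $x\mapsto\e(a\psi(x)/q)$ on $\Z$ has period $q$ and absolute value $1$. By Fourier inversion and Parseval's identity on $\Z/q\Z$, we can therefore write
$$
  \e(a\psi(x)/q)=\sum_{b=1}^q c_b\e(bx/q)
  \qquad\text{with}\qquad \sum_{b=1}^q|c_b|^2=1.
$$
It follows that
$$
  g(\alpha,a/q)=\sum_{b=1}^q c_b D(b/q-\alpha),
  \qquad\text{where}\qquad D(\beta)=\sum_{x=1}^P\e(\beta x).
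$$
The geometric sum satisfies $|D(\beta)|\le\min\{P,\|\beta\|^{-1}\}$, whence $\int_\T|D(\beta)|\dd\beta\ll\log P$. Since $\sum_b|c_b|\le q^{1/2}$ by the Cauchy--Schwarz inequality, the lemma follows.
\end{proof}

\subsection{The mean square over many fractions}

For $Q\in\N$ we define
$$
  W(\alpha)=\frac1Q\sum_{q=1}^Q\frac1q\sum_{a=1}^q|g(\alpha,a/q)|^2,
$$
with no coprimality condition on $a$ and $q$. To compare $W$ with the constant $P$, we use the elementary divisor bound~\cite[Theorem~315]{HW}: for each $\eps>0$, a non-zero integer $n$ has $O(|n|^\eps)$ divisors.

\begin{lemma}\label{L2}
For $1\le Q\le P$ and $\eps>0$ we have
$$
  \int_\T|W(\alpha)-P|\dd\alpha\ll P^{3/2+\eps}Q^{-1}.
$$
\end{lemma}

\begin{proof}
Expanding the square and summing over $a$ gives
$$
  W(\alpha)=\frac1Q\sum_{|h|<P}N(h)\e(-\alpha h),
$$
where $N(h)$ counts the pairs of integers $(x,q)$ with
$$
  1\le x\le P,\qquad 1\le x+h\le P,\qquad 1\le q\le Q,\qquad q\mid\psi(x+h)-\psi(x).
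$$
Clearly $N(0)=PQ$. If $h\ne0$, the polynomial $\psi(X+h)-\psi(X)$ has degree $k-1$, so it vanishes for at most $k-1$ values of $x$, each of which contributes at most $Q$ pairs. For every other $x$ in the range, its value is a non-zero integer of size $O(P^k)$, and the divisor bound leaves $O(P^\eps)$ choices for $q$. Thus $N(h)\ll Q+P^{1+\eps}\ll P^{1+\eps}$ for $h\ne0$, and Parseval's identity yields
$$
  \int_\T|W(\alpha)-P|^2\dd\alpha=\frac1{Q^2}\sum_{0<|h|<P}N(h)^2\ll P^{3+2\eps}Q^{-2}.
$$
An application of the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Proof of the theorem}

Suppose first that $0<\tau\le1/2$, and consider the closed set
$$
  \scrE=\scrE(P,\tau)=\Bigl\{\alpha\in\T:\ \sup_{\alpha_1\in\T}|f(\alpha_1,\alpha)|\le P^{3/4-\tau}\Bigr\}.
$$
Take $Q=\lceil P^{1/2+\tau}\rceil$, so that $Q\le P$. By~\eqref{f=g} and Lemma~\ref{L1}, for $1\le a\le q\le Q$ we have
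$$
  \int_{\scrE}|g(\alpha,a/q)|^2\dd\alpha
  \le P^{3/4-\tau}\int_\T|g(\alpha,a/q)|\dd\alpha
  \ll P^{3/4-\tau}Q^{1/2}\log P.
$$
As $W$ is an average of the functions $|g(\,\cdot\,,a/q)|^2$, its integral over $\scrE$ obeys the same bound. Lemma~\ref{L2} with $\eps=\tau/2$ now gives
\begin{align*}
  P\lambda(\scrE)&\le\int_{\scrE}W(\alpha)\dd\alpha+\int_\T|W(\alpha)-P|\dd\alpha\\
  &\ll P^{3/4-\tau}Q^{1/2}\log P+P^{3/2+\tau/2}Q^{-1}\ll P^{1-\tau/2}\log P.
\end{align*}
Hence
\begin{equation}\label{measure-bd}
  \lambda(\scrE(P,\tau))\ll P^{-\tau/2}\log P,
\end{equation}
which is the estimate announced in the introduction.

Let $\scrC$ consist of those $\alpha\in\T$ which, for each integer $j\ge2$, belong to $\scrE(2^n,1/j)$ for only finitely many $n\in\N$. By~\eqref{measure-bd}, the series $\sum_n\lambda(\scrE(2^n,1/j))$ converges for each $j$, so $\lambda(\scrC)=1$ by the Borel--Cantelli lemma. Given $\alpha_2\in\scrC$ and any $\tau>0$, choose $j\ge2$ with $1/j\le\tau$. For all sufficiently large $n$ we have $\alpha_2\notin\scrE(2^n,1/j)$, and so~\eqref{main-bd} holds with $P=2^n$. This proves Theorem~\ref{thm:main}. \qed

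\end{document}
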